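# Short Proofs of the Optimal Tradeoffs between EFX and Nash Welfare

Claude

*Autonomous unpublished manuscript*

## Abstract

How much Nash welfare must be given up to divide indivisible goods almost without envy? Feldman, Mauras, and Ponitka showed that $\alpha$-EFX is compatible with a $\frac1{1+\alpha}$ fraction of the maximum Nash welfare, and with no larger fraction. For additive valuations their allocations are also EF1, exist for all $\alpha\le1$, and can be made complete for $\alpha\le\varphi-1\approx0.618$. For subadditive valuations they obtain complete allocations for $\alpha\le1/2$.

We give short, self-contained proofs of all these statements. The main simplification is in the subadditive case. We round values to a geometric grid and let each agent break ties in favor of subsets of her optimal bundle. The welfare guarantee then follows by summing one inequality over the agents. In the additive case, we show that it suffices to delete offending items in any order, without ever reassigning a bundle.

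## 1 Introduction

When $m$ indivisible goods are shared among $n$ agents, the most efficient outcome may be far from fair. This paper revisits a setting in which the cost of fairness is known exactly, and gives a simpler derivation of that cost.

**Resource allocation problems.** Agent $i$ has a value $v_i(S)$ for each set $S$ of items. An *allocation* $Z=(Z_1,\dots,Z_n)$ gives the agents disjoint bundles. It is *complete* if it uses every item. We call it *partial* when completeness is not required.

**Fairness notions.** An allocation $Z$ is *EF1* [4, 11] if, for all $i,j$ with $Z_j\ne\emptyset$, some $g\in Z_j$ satisfies $v_i(Z_i)\ge v_i(Z_j-g)$. It is *$\alpha$-EFX* [6, 12] if $v_i(Z_i)\ge\alpha\, v_i(Z_j-g)$ for all $i,j$ and all $g\in Z_j$. The case $\alpha=1$ is called *EFX*.

**Efficiency notions.** The *Nash welfare* of $Z$ is $\mathrm{NW}(Z)=\prod_i v_i(Z_i)^{1/n}$. A maximizer is called an *MNW* allocation. An allocation that reaches at least $c$ times the maximum is *$c$-MNW*.

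**Fairness vs efficiency trade-off.** Caragiannis, Gravin, and Huang [5] found partial allocations that are EFX and $1/2$-MNW for additive valuations. Garg et al. [9] found complete allocations that are $1/2$-EFX and $1/2$-MNW for subadditive valuations. Feldman, Mauras, and Ponitka [8] then determined the optimal dependence on $\alpha$.

### 1.1 Our Results

We reprove the three existence theorems of [8], with the same guarantees and the same ranges of $\alpha$. Below, $\varphi=(1+\sqrt5)/2$.

**Theorem 1.** *Let $0\le\alpha\le1$. If the valuations are additive, then some partial allocation is $\alpha$-EFX, EF1, and $\frac1{1+\alpha}$-MNW.*

**Theorem 2.** *Let $0\le\alpha\le\varphi-1$. If the valuations are additive, then some complete allocation is $\alpha$-EFX, EF1, and $\frac1{1+\alpha}$-MNW.*

**Theorem 3.** *Let $0\le\alpha\le1/2$. If the valuations are subadditive, then some complete allocation is $\alpha$-EFX and $\frac1{1+\alpha}$-MNW.*

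The matching upper bound already has a short proof in [8], which we recall for completeness.

**Theorem 4.** *Let $0<\alpha\le1$ and $c>\frac1{1+\alpha}$. In some additive instance, no partial allocation is both $\alpha$-EFX and $c$-MNW.*

Our proof of Theorem 3 also yields partial allocations that are $\alpha$-EFX and $\frac1{3\alpha}$-MNW for subadditive valuations and $1/2<\alpha<2/3$ (Remark 4.6).

**Computational remarks.** As in [8], the constructions take polynomial time once an MNW allocation is given, and the subadditive one can start from any allocation (Appendix A). We do not revisit the supplementary results of [8] on maximin shares, general monotone valuations, or non-optimal inputs in the additive case.

### 1.2 Our Techniques

**Partial allocations.** For additive valuations, the algorithms of [5, 8] delete items from an MNW allocation while maintaining a matching between agents and bundles. We keep the envy thresholds of [8] and the idea, used in both papers, of shifting bundles along a path. We show that the matching can be dropped. The one invariant needed is that every bundle that has lost an item is coveted by someone.

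For subadditive valuations, the algorithm of [8] has nine branches and three kinds of bundles, and its analysis takes eleven lemmas and claims. We replace it by one extremal choice and two lemmas.

We start from the framework of Barman and Suzuki [3]. Fix an MNW allocation $X$, and consider fair allocations in which each bundle lies inside some $X_j$ and is not envied by $j$. Call an agent a *guest* of $j$ if she is not $j$ and her bundle is a nonempty subset of $X_j$. We add two ingredients.

1. Agents compare sets after rounding values down to the grid $\frac{\alpha^r}{1+\alpha}v_i(X_i)$, $r\in\mathbb Z$, and agent $i$ breaks ties in favor of subsets of $X_i$. Each guest then costs her host at most one grid step, while the tie-breaking rule gains the guest one step. These cancel in the Nash product. This cancellation does the work of the potential function in [8].
2. A partition of $X_i$ into three sets shows that an agent with no guests reaches the grid point $\frac1{1+\alpha}v_i(X_i)$.

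**Complete allocations.** Like [2, 8, 9], we finish with the envy-cycles procedure [11], which requires the unallocated items to have small value. For additive valuations, [8] proves this using a second kind of sequence and five cases. Here it follows from the same lemma as the welfare bound. For subadditive valuations we use the singleton swaps of [9].

### 1.3 Related Literature

**EFX and Nash welfare.** Apart from [8], the closest work is [3], which proves that subadditive instances have partial allocations that are EFX and $1/2$-MNW. The invariants in Definition 4.2, the argument of Lemma 4.4, and the idea of counting the pieces of $X_i$ are adapted from there. That paper in turn uses the minimal envied subsets of Chaudhury et al. [7]. Its complete $1/2$-EFX allocations are guaranteed to be $1/2$-MNW, whereas Theorem 3 requires $2/3$. We know of no earlier proof of Theorems 1–3 in their full ranges other than that of [8].

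**Additional literature on approximate EFX.** Ignoring improvements below a multiplicative factor is a standard way to bound running time. Lim and Teh [10] combine it with the approach of [3] and retain a $1/2-\varepsilon$ fraction of the Nash welfare under assignment constraints. In our proof, the position of the grid and the tie-breaking rule produce the optimal constant. Amanatidis et al. [1] recover the complete $(\varphi-1)$-EFX and EF1 allocations of [2] by local search on a Nash product that penalizes large bundles.

## 2 Model and Preliminaries

### 2.1 Our Model

Valuations are monotone and satisfy $v_i(\emptyset)=0$. A valuation is *subadditive* if $v_i(S\cup T)\le v_i(S)+v_i(T)$ for all $S,T$, and *additive* if equality holds for disjoint sets. We abbreviate $S\setminus\{g\}$, $S\cup\{g\}$, and $v_i(\{g\})$ to $S-g$, $S+g$, and $v_i(g)$.

In Theorems 1–3 we may assume that $\alpha$ and the maximum Nash welfare are positive. If $m<n$, the maximum is zero, and giving the items to distinct agents meets all requirements. If $m\ge n$, replace $v_i(S)$ by $v_i(S)+\varepsilon|S|$ and $\alpha$ by $\max(\alpha,\varepsilon)$. This preserves the valuation class and makes both quantities positive. There are finitely many allocations, so one of them works along a sequence $\varepsilon\to0$, and its guarantees pass to the limit.

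Rescaling a valuation affects none of the guarantees. In Sections 3 and 4 we therefore fix a complete MNW allocation $X$ with
$$v_i(X_i)=1\quad\text{for every } i.$$
We write $\beta=\frac1{1+\alpha}$, so that $1-\beta=\alpha\beta$.

### 2.2 From Partial Allocations to Complete Allocations

Following [8], call $Z$ *$\gamma$-separated* if $v_i(g)\le\gamma\,v_i(Z_i)$ for every agent $i$ and every unallocated item $g$. The next lemma is standard [2, 8, 11].

**Lemma 2.1.** *Let the valuations be subadditive, and let $Z$ be $\alpha$-EFX and $\gamma$-separated, where $\alpha(1+\gamma)\le1$. Then there is a complete $\alpha$-EFX allocation in which no agent is worse off than in $Z$. It is EF1 if $Z$ is.*

*Proof.* Say that $i$ envies $j$ if $v_i(Z_j)>v_i(Z_i)$. If there is a cycle of envy, give each agent on it the bundle she envies. The collection of bundles is unchanged and values only rise, so all the properties of $Z$ are preserved. After finitely many rotations there is no cycle, and some agent $j$ is envied by nobody.

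Add an unallocated item $g$ to $Z_j$. Any envy toward the new bundle disappears when $g$ is removed, and every agent $i$ has
$$\alpha\,v_i(Z_j+g)\le\alpha(1+\gamma)\,v_i(Z_i)\le v_i(Z_i).$$
So the properties are again preserved. Repeat until no item is left. ∎

## 3 Additive Valuations

In this section the valuations are additive. We prove Theorem 1 in Section 3.1 and Theorem 2 in Section 3.2.

### 3.1 Partial Allocations

Given bundles $Z_i\subseteq X_i$, let $D_i=X_i\setminus Z_i$, and call agent $i$ *trimmed* if $D_i\ne\emptyset$. Her *threshold* is
$$t_i=\begin{cases}v_i(Z_i)&\text{if $i$ is trimmed,}\\ 1/\alpha&\text{otherwise.}\end{cases}$$
She *covets* a set $S$ if $v_i(S)>t_i$.

> **Algorithm 1.** Start with $Z=X$. While there are $j$ and $g\in Z_j$ such that some agent covets $Z_j-g$, delete $g$ from $Z_j$.

The algorithm stops after at most $m$ deletions. From now on, $Z$ denotes its output.

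Thresholds never increase, and nobody covets a subset of her own bundle. Hence *the bundle of each trimmed agent is coveted by another agent*, namely the one who caused the last deletion from it. This gives the key lemma.

**Lemma 3.1.** *For every trimmed agent $i$, there are an untrimmed agent $u$ and an allocation $Y$ such that*

1. *$Y_i=D_i$;*
2. *$D_j\subseteq Y_j$ and $v_j(Y_j)\ge1$ for all $j\ne i$;*
3. *$v_u(Y_u)\ge1+\frac1\alpha=\frac1{\alpha\beta}$.*

*Consequently, every agent $i$ has $v_i(D_i)\le\alpha\beta$ and $v_i(Z_i)\ge\beta$.*

*Proof.* Set $i_0=i$. As long as $i_s$ is trimmed, let $i_{s+1}$ be an agent who covets $Z_{i_s}$.

Suppose that an agent repeats, giving a cycle of trimmed agents. Starting from $X$, let each $i_s$ on the cycle hand $Z_{i_s}$ to $i_{s+1}$. Each of these agents values what she receives strictly more than what she hands over. This contradicts the optimality of $X$.

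The sequence is therefore a path ending at an untrimmed agent $u=i_\ell$. Obtain $Y$ from $X$ by letting $i_s$ hand $Z_{i_s}$ to $i_{s+1}$ for each $s<\ell$. Agent $i$ is left with $D_i$, no set $D_j$ moves, and the intermediate agents gain. Agent $u$ keeps $X_u$ and receives a set worth more than $1/\alpha$ to her. This proves 1–3.

By the optimality of $X$, we have $1\ge\prod_jv_j(Y_j)\ge v_i(D_i)/(\alpha\beta)$. Thus $v_i(D_i)\le\alpha\beta$ and $v_i(Z_i)\ge1-\alpha\beta=\beta$. Both bounds are trivial for untrimmed agents. ∎

*Proof of Theorem 1.* By Lemma 3.1, $Z$ is $\beta$-MNW. Since the algorithm has stopped, $v_i(Z_j-g)\le t_i\le v_i(Z_i)/\alpha$ for all $i,j$ and $g\in Z_j$. So $Z$ is $\alpha$-EFX. The first of these inequalities also gives EF1 for trimmed agents $i$.

For an untrimmed agent $i$ we use the argument of [6]. Let $j\ne i$ with $Z_j\neq\emptyset$, and let $h$ be the item of $Z_j$ that $i$ values most. In $X$, moving an item $g\in Z_j$ from $j$ to $i$ cannot raise the Nash welfare, so $(1+v_i(g))(1-v_j(g))\le1$. Hence
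$$v_i(g)\le(1+v_i(g))\,v_j(g)\le(1+v_i(h))\,v_j(g).$$
Summing over $g\in Z_j$ gives $v_i(Z_j)\le1+v_i(h)$. That is, $v_i(Z_j-h)\le1=v_i(Z_i)$. ∎

### 3.2 Complete Allocations

To complete $Z$, we bound the values of the deleted items.

**Lemma 3.2.** *The allocation $Z$ is $\alpha$-separated.*

*Proof.* Fix an agent $i$ and an unallocated item $g$, say $g\in D_j$. Lemma 3.1 gives $v_j(g)\le\alpha\beta\le\alpha\,v_j(Z_j)$, which settles the case $i=j$. Assume $i\ne j$.

If $i$ is untrimmed, move $g$ from $j$ to $i$ in $X$. Agent $j$ retains value at least $1-\alpha\beta=\beta$, so $(1+v_i(g))\,\beta\le1$. Thus $v_i(g)\le\alpha=\alpha\,v_i(Z_i)$.

If $i$ is trimmed, make the same move in the allocation $Y$ of Lemma 3.1. Again $j$ retains at least $\beta$. The untrimmed agent $u$ is neither $i$ nor $j$, so
$$\big(v_i(D_i)+v_i(g)\big)\cdot\beta\cdot\frac1{\alpha\beta}\le1.$$
Thus $v_i(g)\le\alpha-v_i(D_i)\le\alpha(1-v_i(D_i))=\alpha\,v_i(Z_i)$. ∎

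*Proof of Theorem 2.* For $\alpha\le\varphi-1$ we have $\alpha(1+\alpha)\le1$. Apply Lemma 2.1 to $Z$ with $\gamma=\alpha$. ∎

## 4 Subadditive Valuations

In this section the valuations are subadditive. We construct a partial allocation in Section 4.1 and complete it in Section 4.2.

### 4.1 Partial Allocations

**Theorem 5.** *Let $0\le\alpha\le1/2$. If the valuations are subadditive, then some partial allocation is $\alpha$-EFX and $\frac1{1+\alpha}$-MNW.*

We keep the conventions of Section 2.1. Note that $\alpha\le1/2$ gives $\alpha\beta\le1/3$.

**Definition 4.1 (Ranks).** The *rank* $r_i(S)$ is the least integer $r$, possibly negative, with $v_i(S)\ge\beta\alpha^r$. It is $\infty$ if $v_i(S)=0$. The *adjusted rank* is
$$\rho_i(S)=\begin{cases}r_i(S)&\text{if }S\subseteq X_i,\\ r_i(S)+\frac12&\text{otherwise.}\end{cases}$$

Smaller ranks are better. Given an allocation $Z$, agent $i$ *wants* $S$ if $\rho_i(S)<\rho_i(Z_i)$. A set is *wanted* if some agent wants it, and *safe* if none of its proper subsets is wanted. The empty set is never wanted. Subsets of safe sets are safe, and so are inclusion-minimal wanted sets.

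**Definition 4.2 (Admissible allocations).** An allocation $Z$ is *admissible* if, for every $i$, the bundle $Z_i$ is safe and lies in some $X_j$ such that agent $j$ does not want $Z_i$.

An allocation $Z'$ *dominates* $Z$ if $\rho_i(Z'_i)\le\rho_i(Z_i)$ for all $i$, with at least one strict inequality. An admissible allocation is *maximal* if no admissible allocation dominates it.

The empty allocation is admissible and there are finitely many allocations, so a maximal one exists. We only ever change one bundle at a time, as follows.

**Observation 4.3.** *Let $Z$ be admissible, and let $T\subseteq X_j$ be safe and disjoint from the bundles of all agents other than $i$. Suppose that $\rho_i(T)\le\rho_i(Z_i)$, and that either $i=j$ or $j$ does not want $T$. Then replacing $Z_i$ by $T$ preserves admissibility.*

Indeed, after the replacement no agent wants a set that she did not want before, and $j$ does not want $T$.

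Let $U_j$ denote the set of items of $X_j$ that $Z$ leaves unallocated.

**Lemma 4.4.** *If $Z$ is maximal, then no subset of any $U_j$ is wanted.*

*Proof.* Otherwise, take a minimal wanted set $T\subseteq U_j$. Give it to $j$ if she wants it, and otherwise to any agent who does, in place of the recipient's bundle. The result dominates $Z$ and is admissible by Observation 4.3. ∎

Call agent $i$ a *guest* if $Z_i\not\subseteq X_i$. Her bundle then lies in exactly one $X_j$, and we call her a guest *of $j$*. Let $k_j$ be the number of guests of $j$. The following is the key lemma.

**Lemma 4.5.** *If $Z$ is maximal, then $\rho_i(Z_i)\le k_i$ for every agent $i$.*

*Proof.* **Case 1: $k_i\ge1$.** The set $X_i$ is the union of at most $k_i+2$ pieces: the bundles of the guests of $i$, the set $U_i$, and possibly $Z_i$. By admissibility and Lemma 4.4, agent $i$ wants none of them. By subadditivity, some piece $S$ has
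$$v_i(S)\ge\frac1{k_i+2}\ge\frac13\Big(\frac34\Big)^{k_i-1}\ge\beta\alpha^{k_i}.$$
The middle inequality follows by induction from $\frac{k+2}{k+3}\ge\frac34$ for $k\ge1$. The last one uses $\alpha\beta\le\frac13$ and $\alpha\le\frac34$. Hence $\rho_i(Z_i)\le\rho_i(S)=r_i(S)\le k_i$.

**Case 2: $k_i=0$.** Suppose that $\rho_i(Z_i)>0$. Since $v_i(X_i)=1\ge\beta$, agent $i$ wants $X_i$, so $U_i\ne X_i$ by Lemma 4.4. As $i$ has no guests, it follows that $X_i=Z_i\cup U_i$. In particular, $\rho_i(Z_i)=r_i(Z_i)\ge1$.

Call $T\subseteq X_i$ *acceptable* if it is safe and $v_i(T)\ge\alpha\beta$. We claim:

> $(*)$ If $T$ is acceptable, then $X_i\setminus T$ has no wanted subset and is itself acceptable.

To see this, note that $\rho_i(T)\le1\le\rho_i(Z_i)$. By Observation 4.3, replacing $Z_i$ by $T$ gives an admissible allocation $Z'$. It cannot dominate $Z$, so $\rho_i(T)=\rho_i(Z_i)=1$. Thus $Z'$ is also maximal and has the same wanted sets as $Z$. It leaves $X_i\setminus T$ unallocated, so by Lemma 4.4 this set has no wanted subset, and in particular is safe. Finally, $\rho_i(T)=1$ implies $v_i(T)<\beta$, so subadditivity gives $v_i(X_i\setminus T)>1-\beta=\alpha\beta$. This proves $(*)$.

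Now let $S$ be a minimal wanted subset of $X_i$. The three sets
$$S,\qquad Z_i\setminus S,\qquad U_i\setminus S$$
are safe and partition $X_i$. One of them, say $T$, has $v_i(T)\ge1/3\ge\alpha\beta$ and is therefore acceptable. Applying $(*)$ to $T$ and then to $X_i\setminus T$ shows that neither of these two sets has a wanted subset. But one of them contains $S$, a contradiction. ∎

*Proof of Theorem 5.* Let $Z$ be maximal.

For fairness, fix $i$, $j$, and $g\in Z_j$ with $v_i(Z_j-g)>0$, and let $r=r_i(Z_j-g)$. Since $Z_j$ is safe, agent $i$ does not want $Z_j-g$. So $r_i(Z_i)\le r+\frac12$, and hence $r_i(Z_i)\le r$. By the minimality of $r$,
$$v_i(Z_i)\ge\beta\alpha^r=\alpha\cdot\beta\alpha^{r-1}>\alpha\,v_i(Z_j-g).$$
Thus $Z$ is $\alpha$-EFX.

For welfare, Lemma 4.5 gives $r_i(Z_i)\le k_i$ for every agent. For a guest it gives $r_i(Z_i)+\frac12\le k_i$, and hence $r_i(Z_i)\le k_i-1$. The number of guests is $\sum_ik_i$, so $\sum_ir_i(Z_i)\le0$. Therefore
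$$\prod_iv_i(Z_i)\ge\beta^n\alpha^{\sum_ir_i(Z_i)}\ge\beta^n,$$
and $Z$ is $\beta$-MNW. ∎

**Remark 4.6.** The only facts used about the positive numbers $\alpha$ and $\beta$ are $\alpha\le3/4$, $\alpha\beta\le1/3$, and $\alpha\beta\le1-\beta$. For $1/2<\alpha<2/3$ these hold with $\beta=\frac1{3\alpha}$. So in this range there is a partial allocation that is $\alpha$-EFX and $\frac1{3\alpha}$-MNW, which exceeds the fraction $1/2$ implied by [3].

### 4.2 Complete Allocations

*Proof of Theorem 3.* Start from the allocation of Theorem 5. While some agent values an unallocated item $g$ strictly more than her bundle, replace her bundle by $\{g\}$. Her value rises, and a singleton cannot cause an $\alpha$-EFX violation, so both guarantees are preserved. The process ends because the sum of the values strictly increases. The final allocation is $1$-separated. Since $2\alpha\le1$, Lemma 2.1 applies with $\gamma=1$. ∎

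## 5 Impossibility Results

The following instance is from [8], where it generalizes an example of [5].

*Proof of Theorem 4.* Fix $H>1/\alpha$. There are $n-1$ large items, each worth $H$ to everyone. Each agent also has one private item, worth $1$ to her and $0$ to the others. The maximum Nash product is at least $(H+1)^{n-1}$.

In any allocation, some agent has no large item, so her value is at most $1<\alpha H$. If the allocation is $\alpha$-EFX, every bundle containing a large item must therefore be a singleton. The Nash product is then at most $H^{n-1}$, so the allocation attains at most a $\big(\frac H{H+1}\big)^{(n-1)/n}$ fraction of the maximum Nash welfare. This tends to $\frac1{1+\alpha}$ as $H\to1/\alpha$ and $n\to\infty$. ∎

## Appendix A: Computational Remarks

Assume that $\alpha>0$ and all values are rational, and that the valuations are accessed by value queries. Algorithm 1 makes at most $m$ deletions. Each agent makes at most $m$ singleton swaps in Section 4.2, and the envy-cycles procedure takes polynomial time [11].

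It remains to consider Section 4.1. That section never uses the optimality of $X$, so $X$ may be any allocation of positive Nash welfare, scaled so that $v_i(X_i)=1$. Within a single $X_j$, supersets of wanted sets are wanted. A minimal wanted subset can therefore be found by deleting one item at a time.

Start from the empty allocation and repeat the following.

1. If some $U_j$ is wanted, make the replacement in the proof of Lemma 4.4.
2. Otherwise, if some agent has $k_i=0$ and $\rho_i(Z_i)>0$, compute the set $T$ chosen at the end of the proof of Lemma 4.5. Replace $Z_i$ by $T$. If this neither lowers her adjusted rank nor enables step 1, give her $X_i\setminus T$ instead.

By Case 2 of that proof, the replacements in step 2 preserve admissibility, and one of them lowers her adjusted rank or enables step 1. When neither step applies, the conclusions of Lemmas 4.4 and 4.5 hold. Together with admissibility, these are all that the proof of Theorem 5 needs.

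Finally, if $g$ is the item of $S$ that $i$ values most, then $v_i(g)\le v_i(S)\le m\,v_i(g)$. Since $\alpha\le1/2$, the rank $r_i$ takes at most $m(2+\log_2m)$ finite values. Adjusted ranks never rise, and one of them falls at least every second step. The process therefore ends after $O(nm\log(2m))$ steps, with an $\alpha$-EFX allocation of Nash welfare at least $\mathrm{NW}(X)/(1+\alpha)$.
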